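\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\newcommand{\Prob}{\mathbb P}
\newcommand{\ham}{\mathcal{HAM}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\begin{document}

\title[Over-thresholds for powers of Hamiltonian cycles]
{A short proof of the over-threshold bounds for randomly augmented
P\'osa--Seymour graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoniuk, Dudek, and Ruci\'nski gave nearly matching bounds on the number of
random edges that must be added to an $n$-vertex graph of minimum degree at
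least $(\frac k{k+1}+\eps)n$ in order to create the $m$-th power of a
Hamiltonian cycle, for $m$ large in terms of $k$. We give short proofs of both
bounds. For the 0-statement, one greedy coloring replaces their algorithm for
rearranging a path. For the 1-statement, a deterministic construction inside
the cells of a random partition replaces the earlier absorbing argument.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{randomly augmented graph} is the union of a fixed $n$-vertex graph $G$
and the binomial random graph $G(n,p)$ on the same vertex set. The model goes
back to Bohman, Frieze, and Martin~\cite{BFM}. They showed that if $G$ has
linear minimum degree, then $p=C/n$, for a large constant $C$, makes the union
Hamiltonian \emph{asymptotically almost surely} (a.a.s.).

Write $\ham_n^m$ for the family of $n$-vertex graphs containing the $m$-th
power of a Hamiltonian cycle. These are the graphs whose vertices can be
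ordered cyclically so that any two at distance at most $m$ are adjacent.
Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} confirmed the P\'osa--Seymour
conjecture for large $n$: if $\delta(G)\ge\frac k{k+1}n$, then $G\in\ham_n^k$.
This note concerns the probability $p$ needed to raise the power from $k$ to
$m>k$ when $\delta(G)\ge(\frac k{k+1}+\eps)n$.

\subsection{Known results on over-thresholds}

For $m\le 2k+1$ the answer is of order $1/n$ (see \cite{DRRS,ADRRS,NT}), and
thresholds for many further pairs $(k,m)$ were found in~\cite{ADRRS}. In other
cases the exponent of $n$ depends on $\eps$. The following notion, due to
Antoniuk, Dudek, and Ruci\'nski~\cite{ADR1,ADR2}, describes its limit as
$\eps\to0$.

\begin{dfn}
Fix integers $m>k\ge1$ and a number $\eta>0$.
\begin{itemize}
\item[(i)] The \emph{1-statement} holds for $\eta$ if for every $\eps>0$ there
is $\mu>0$ such that a.a.s.\ $G\cup G(n,p)\in\ham_n^m$ whenever
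$\delta(G)\ge(\frac k{k+1}+\eps)n$ and $p\ge n^{-\eta-\mu}$.
\item[(ii)] The \emph{0-statement} holds for $\eta$ if for every $\mu>0$ there
are $\eps>0$ and $n$-vertex graphs $G_\eps$ with
$\delta(G_\eps)\ge(\frac k{k+1}+\eps)n$ such that a.a.s.\
$G_\eps\cup G(n,p)\notin\ham_n^m$ whenever $p\le n^{-\eta-\mu}$.
\end{itemize}
If both hold, then $\eta$ is the \emph{$(k,m)$-Dirac over-exponent}
$\bar\eta_{k,m}$, and $n^{-\eta}$ is the \emph{over-threshold}.
\end{dfn}

As in~\cite{ADR2}, the inequality $\bar\eta_{k,m}\ge\eta$ stands for the
1-statement and $\bar\eta_{k,m}\le\eta$ for the 0-statement. For real $x>0$ let
\begin{align*}
f(x)&=\frac1x\left(\binom x2+\binom{m-kx+1}2\right)\\
&=\frac12\left((k^2+1)x+\frac{m(m+1)}x\right)-k\left(m+\frac12\right)-\frac12 .
\end{align*}
This function is convex. It attains its minimum at
$\lambda=\lambda_{k,m}=\sqrt{m(m+1)/(k^2+1)}$, where
\begin{equation}\label{flambda}
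f(\lambda)=(k^2+1)\lambda-k\left(m+\tfrac12\right)-\tfrac12 .
\end{equation}
Let $\ell_{k,m}\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$ be the least
positive integer that minimizes $f$ among the positive integers. The case
$k=1$ was settled in~\cite{ADR1}. For larger $k$, the main result
of~\cite{ADR2} is the following.

\begin{theorem}[{\cite[Theorem 1.6]{ADR2}}]\label{main}
For every $k\ge2$ there is $m_k$ such that all $m\ge m_k$ satisfy
\[
\frac1{f(\ell_{k,m})}\le\bar\eta_{k,m}\le\frac1{f(\lambda_{k,m})}.
\]
\end{theorem}

In~\cite{ADR2} the 1-statement is obtained by adapting the absorbing proof
of~\cite{ADRRS}, with its Connecting, Reservoir, Absorbing, and Covering
Lemmas, and by using a density computation from~\cite{ADR1}. The 0-statement
rests on an edge count in powers of paths. That count is proved by analyzing
an algorithm, REWIRE, which reorders the path through four kinds of shifts.
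Antoniuk and Reiher~\cite{AR} had earlier proved a continuous version by a
variational argument, but it yields a slightly smaller constant in the discrete
problem.

\subsection{New proofs}

We prove the two halves of Theorem~\ref{main} in the following form, without
using any result of the papers mentioned so far.

\begin{prop}\label{one}
Let $k\ge1$, $\ell\ge2$, and $m=k\ell+r$, where $r$ is a positive integer with
$r\le\ell<r(r+1)$. Then the 1-statement holds for $1/f(\ell)$.
\end{prop}

\begin{prop}\label{zero}
Let $m>k\ge1$ and $f(\lambda)>0$. Then the 0-statement holds for
$1/f(\lambda)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k$ and put $\alpha=\sqrt{k^2+1}-k\in(0,1)$, $\ell=\ell_{k,m}$, and
$r=m-k\ell$. As $m\to\infty$, we have $\ell\sim\lambda\sim m/\sqrt{k^2+1}$.
Hence $r\sim\alpha\ell$ and, by~\eqref{flambda}, $f(\lambda)\sim\alpha m$. So
both propositions apply when $m$ is large.
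\end{proof}

Proposition~\ref{one} is proved in Section~\ref{upper}. The 1-statement
tolerates the loss of logarithmic factors. We may therefore split the vertex
set at random into cells of size about $\log^2n$, \emph{all} of which inherit
the degree condition. We then build a single cyclic ordering,
deterministically, so that the edges missing from $G$ form small sparse graphs
inside the cells. The randomness of the cells makes the missing edges spread,
and so $G(n,p)$ is used only once, at the very end.

Proposition~\ref{zero} is proved in Sections~\ref{lower} and~\ref{greedy}. We
leave the path in its given order, color the relevant vertex set greedily, and
average two immediate estimates for each color class.

Several ingredients are borrowed. The decomposition of a path power into a
blow-up and braids comes from~\cite{ADRRS}, and the use of braids of large
bounded length from~\cite{ADR1}. Random partitions serve as a source of spread
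measures in the work of Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP} and of
Joos, Lang, and Sanhueza-Matamala~\cite{JLS}. Nenadov and Pham~\cite{NP}
applied spread measures to powers of cycles in randomly augmented graphs, under
a different degree condition. The plan of tiling with complete blow-ups,
linking them cyclically, and placing leftover vertices by a degree count is
close to that of Lang and Sanhueza-Matamala~\cite{LS} and of Wang and
Wei~\cite{WW}. Moving between cliques one vertex at a time goes back to the work
of Koml\'os, S\'ark\"ozy, and Szemer\'edi on the P\'osa--Seymour conjecture.

\section{Upper bound machinery}\label{upper}

Throughout this section $k,\ell,r,m$ are as in Proposition~\ref{one}, and
\[
f:=f(\ell)=\frac1\ell\left(\binom\ell2+\binom{r+1}2\right)>\frac\ell2 ,
\]
where the inequality is equivalent to $r(r+1)>\ell$. Apart from Chernoff's
bound, we quote three general theorems.

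\begin{theorem}[Alon and Yuster~\cite{AY}]\label{AY}
For every fixed graph $H$, each $n$-vertex graph of minimum degree at least
$(1-1/\chi(H))n$ contains vertex-disjoint copies of $H$ that cover all but
$o(n)$ of its vertices.
\end{theorem}

\begin{theorem}[Erd\H os~\cite{Erd}]\label{box}
For all positive integers $s,t$ and every $c>0$ there is $T_0$ with the
following property. If $S_1,\dots,S_s$ are finite sets of size at least $T_0$,
then every subset of $S_1\times\dots\times S_s$ of density at least $c$
contains a box $S_1'\times\dots\times S_s'$ with $|S_i'|=t$ for all $i$.
\end{theorem}

(The version with unequal sets follows from the balanced one by passing to
random $T_0$-subsets.)

\begin{theorem}[Frankston, Kahn, Narayanan, and Park~\cite{FKNP}]\label{spread}
There is an absolute constant $K$ with the following property. Let $F$ be a
random graph on $[n]$, $n\ge2$, such that $\Prob(S\subseteq F)\le q^{e(S)}$ for
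every graph $S$ on $[n]$. If $Kq\log n\le p\le1$, then with probability at
least $1/2$ the graph $G(n,p)$ contains some graph in the support of $F$.
\end{theorem}

\subsection{Braids}

The \emph{braid} $B_t$ consists of a sequence of $t$ disjoint ordered
$\ell$-cliques, in which the $a$-th vertex from the end of one clique is also
adjacent to the $b$-th vertex of the next whenever $a+b\le r+1$.

\begin{lemma}\label{braid}
Every subgraph $S$ of $B_t$ with $v\ge2$ vertices has fewer than $f\cdot(v-1)$
edges.
\end{lemma}

\begin{proof}
The $j$-th vertex of $S$ in any clique has $j-1$ vertices of $S$ before it in
that clique, and at most $\max\{r+1-j,0\}$ neighbors in the previous clique.
So it has at most $\max\{j-1,r\}$ earlier neighbors in $S$. For
$j=1,\dots,\ell$ these bounds are nondecreasing and have average $f$. Hence
$r\le f$, and any initial run of $x$ of the bounds has sum at most $fx$.

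Suppose that the first clique meeting $S$ contains $x$ of its vertices. If
$x\ge2$, then
\[
e(S)\le\binom x2+f\cdot(v-x)\le\frac\ell2(x-1)+f\cdot(v-x)<f\cdot(v-1).
\]
If $x=1$, then that vertex has degree at most $r\le f$, and we delete it and
use induction on $v$. The base case $v=2$ holds because $f>\ell/2\ge1$.
\end{proof}

\subsection{Tiles and links}

Let $G$ be a graph. Call a vertex set $X$ \emph{$\eps$-good} if every vertex of
$G$ has at least $(\frac k{k+1}+\eps)|X|$ neighbors in $X$. A $2\eps$-good set
$X$ remains $\eps$-good after the removal of at most $\eps|X|$ vertices.

\begin{obs}\label{miss}
Let $X$ be $\eps$-good. For every list of $2k+2$ vertices, repetitions allowed,
at least $\eps|X|$ vertices of $X$ are adjacent to all but at most one entry of
the list. In particular, any $k+1$ vertices have at least $\eps|X|$ common
neighbors in $X$.
\end{obs}

\begin{proof}
There are at most $(2k+2)(\frac1{k+1}-\eps)|X|\le2(1-\eps)|X|$ nonadjacent
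pairs consisting of an entry and a vertex of $X$. So at most $(1-\eps)|X|$
vertices of $X$ miss two or more entries. For the second claim, list each of
the $k+1$ vertices twice.
\end{proof}

Two vertex sets are \emph{joined} if each vertex of one is adjacent in $G$ to
each vertex of the other. A \emph{block} is a set of $\ell$ vertices. A
\emph{tile} is a sequence $Z=(Z_1,\dots,Z_{k+1})$ of pairwise joined sets,
called its \emph{classes}. A \emph{round} of $Z$ is a sequence of $k+1$ blocks,
the $i$-th of which lies in $Z_i$. Put $h=(k+1)(2k+3)$.

\begin{dfn}\label{link}
A \emph{link} from a round $Q$ to a round $Q'$ is a sequence $L$ of $h$ blocks
such that, in the concatenation $QLQ'$,
\begin{itemize}
\item[(a)] all blocks are disjoint, and any two at distance at most $k$ are
joined;
\item[(b)] any two blocks at distance $k+1$ are joined, unless both belong
to $L$.
\end{itemize}
\end{dfn}

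Condition (b) is what will keep the braids short.

\begin{lemma}\label{connect}
For every $\eps>0$ there is $T_0$ with the following property. Let $Z,Z'$ be
tiles whose classes have size at least $T_0$, and let $X$ be an $\eps$-good set
with $|X|\ge T_0$. Then $X$ contains a link from some round of $Z$ to some
round of $Z'$.
\end{lemma}

\begin{proof}
We first work with single vertices in place of blocks. Fix
$z\in Z_1\times\dots\times Z_{k+1}$ and
$z'\in Z'_1\times\dots\times Z'_{k+1}$. Using Observation~\ref{miss}, choose
the entries of $u^0\in X^{k+1}$ from left to right so that each is adjacent to
the $k+1$ terms before it in the concatenation $zu^0$. Likewise, choose the
entries of $w^0\in X^{k+1}$ from right to left so that each is adjacent to the
$k+1$ terms after it in $w^0z'$. Both $u^0$ and $w^0$ are ordered cliques.

We now make these cliques equal, one position at a time. Let $1\le j\le k+1$,
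and suppose that the cliques $u^{j-1}$ and $w^{j-1}$ agree in the distinct
positions $i_1,\dots,i_{j-1}$. Choose $y_j\in X$ adjacent to all but at most
one of their $2k+2$ entries. A missed entry cannot lie in any of the positions
$i_1,\dots,i_{j-1}$, because the vertices there are listed twice. Let $i_j$ be
the position of the missed entry or, if there is none, the least position not
used so far. Overwriting position $i_j$ with $y_j$ in both tuples gives cliques
$u^j$ and $w^j$.

At the end $u^{k+1}=w^{k+1}$. Consider the sequence of vertices
\begin{equation}\label{walk}
z\ \underbrace{u^0\,u^1\cdots u^{k+1}\,w^k\cdots w^1\,w^0}_{h\text{ terms}}\ z'.
\end{equation}
Consecutive cliques in the middle part differ in at most one position, so any
two terms of that part at distance at most $k$ are adjacent. By the choice of
$u^0$ and $w^0$, two terms at distance at most $k+1$ are also adjacent when
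they do not both lie in the middle part.

It remains to pass to blocks. Each of our $3k+3$ choices had at least $\eps|X|$
options. So the possible outcomes $(z,z',u^0,w^0,y_1,\dots,y_{k+1})$ have
density at least $\eps^{3k+3}$ in
$\prod_iZ_i\times\prod_iZ_i'\times X^{3k+3}$. At least a $1/(k+1)!$ fraction of
them share the same permutation $(i_1,\dots,i_{k+1})$, and for these outcomes
each term of~\eqref{walk} is a fixed coordinate. By Theorem~\ref{box}, if $T_0$
is large, they contain a box with sides of size $(h+2k+2)\ell$. Whenever two
terms were shown above to be adjacent, the corresponding sides are joined.
Replace the $h+2k+2$ terms of~\eqref{walk} one by one with disjoint blocks,
each taken from the corresponding side. The result is the required sequence
$QLQ'$.
\end{proof}

\subsection{The cyclic ordering}

\begin{lemma}\label{cycle}
For every $\eps\in(0,\frac1{k+1})$ there is $t$ such that the following holds
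for large $n$. Suppose that the $n$ vertices of $G$ are partitioned into
$2\eps$-good \emph{cells} $X_1,\dots,X_N$, each of size between
$\frac12\log^2n$ and $2\log^2n$. Then there is a graph $F$ with
$G\cup F\in\ham_n^m$ such that every component of $F$ lies inside one cell and
is isomorphic to a subgraph of $B_t$.
\end{lemma}

\begin{proof}
Take $T_0$ from Lemma~\ref{connect}. Choose $T=t\ell$ so large that
$T\ge T_0+\ell$, $T\ge4h\ell/\eps$, and
\begin{equation}\label{T}
\frac1{(k+1)T+h\ell}>\frac{\frac1{k+1}-\eps}{T-4\ell}.
\end{equation}
This is possible since the two sides, multiplied by $T$, tend to $\frac1{k+1}$
and $\frac1{k+1}-\eps$.

\smallskip\noindent\emph{Step 1: a cycle of tiles and links.}
Start with an empty list of tiles, and do the following for $j=1,\dots,N-1$.
By Theorem~\ref{AY}, cover all but $o(|X_j|)$ of the unused vertices of $X_j$
by disjoint tiles with classes of size $T$, and append these tiles to the list.
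By Lemma~\ref{connect}, link each new tile to its predecessor in the list, if
it has one, through unused vertices of $X_{j+1}$. When $j=N-1$, also link the
last tile to the first through unused vertices of $X_N$. When a tile is linked
for the second time, we first set aside the round used the first time.

At most $|X_j|/T$ links are placed in $X_{j+1}$, and they occupy at most
$h\ell|X_j|/T\le\eps|X_{j+1}|$ vertices. Thus the unused part of a cell is
large and $\eps$-good whenever we apply Theorem~\ref{AY} or
Lemma~\ref{connect} to it, as required.

We obtain a cyclic sequence in which $M$ tiles alternate with $M$ links, each
lying inside one cell. Every tile has an \emph{entry round} and a disjoint
\emph{exit round}, at which its two links are attached. The set $W$ of unused
vertices has size $o(n)$, so
\[
M=\frac{(1-o(1))n}{(k+1)T+h\ell}.
\]

\smallskip\noindent\emph{Step 2: hosts for the unused vertices.}
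Say that a vertex $v$ \emph{fits} a tile if it has at least $4\ell$ neighbors
in each class. Any other tile contains more than $T-4\ell$ non-neighbors of
$v$, and $v$ has at most $(\frac1{k+1}-\eps)n$ non-neighbors in all. So,
by~\eqref{T}, every vertex fits $\Omega(n)$ tiles. Since $|W|=o(n)$, we can
greedily assign to the vertices of $W$ distinct tiles that they fit.

Partition each tile into $t$ rounds, with the entry round first and the exit
round last. In the tile assigned to $v\in W$, form the second and third rounds
from neighbors of $v$. This is possible because each class has at least $2\ell$
such neighbors outside the entry and exit rounds.

\smallskip\noindent\emph{Step 3: the missing edges.}
List all blocks of the tiles and links in cyclic order, and order each block
arbitrarily. This is a cyclic ordering of $V(G)\setminus W$. Since
$m\le(k+1)\ell$, two vertices at distance at most $m$ lie in blocks at distance
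at most $k+1$. By the definitions of tiles and links, they are adjacent in $G$,
except possibly when they lie in the same block, or in two blocks at distance
exactly $k+1$ within one tile or one link.

In the latter case, the $a$-th vertex from the end of the earlier block and the
$b$-th vertex of the later block are at distance $k\ell+a+b-1$. This is at most
$m$ exactly when $a+b\le r+1$. Hence the exceptional pairs form $k+1$ disjoint
copies of $B_t$ in each tile, and $k+1$ disjoint copies of
$B_{2k+3}\subseteq B_t$ in each link. Let $F$ be the union of these braids.

Finally, insert each $v\in W$ between the second and third rounds of its tile.
A round has at least $m$ vertices, so $v$ is adjacent in $G$ to the $m$
vertices on either side of it. The insertions bring no two other vertices
closer together. Therefore $G\cup F\in\ham_n^m$.
\end{proof}

\subsection{Proof of Proposition~\ref{one}}

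After rescaling $\eps$, let $G$ be a graph on $[n]$ with
$\delta(G)\ge(\frac k{k+1}+3\eps)n$. Take $t$ from Lemma~\ref{cycle}, and let
$d$ be the maximum of $e(S)/(v(S)-1)$ over the subgraphs $S$ of $B_t$ with at
least two vertices. Then $d$ does not depend on $n$ or $G$, and $d<f$ by
Lemma~\ref{braid}.

Put each vertex, independently and uniformly, into one of
$N=\lfloor n/\log^2n\rfloor$ cells. The size of a given cell, and the number of
neighbors that a given vertex has in it, are binomial variables with mean
$\Theta(\log^2n)$. By Chernoff's bound, each is within a factor $1\pm\eps/3$ of
its mean with probability $1-e^{-\Omega(\log^2n)}$. So, for large $n$, the
partition satisfies the hypothesis of Lemma~\ref{cycle} with probability at
least $1/2$. Condition on this event, and let $F$ be the graph that the lemma
provides, selected by any fixed rule.

Consider a graph $S$ on $[n]$ with $e(S)\ge1$ and $\Prob(S\subseteq F)>0$. Let
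$\rho$ be the sum of $v(C)-1$ over the components $C$ of $S$. Each component is
isomorphic to a subgraph of $B_t$, so $e(S)\le d\rho$. If $S\subseteq F$, then
each component lies inside one cell. Before the conditioning, this has
probability exactly $N^{-\rho}$. Hence
\[
\Prob(S\subseteq F)\le2N^{-\rho}\le q^{e(S)},\qquad\text{where }q=2N^{-1/d}.
\]
By Theorem~\ref{spread}, for $p_0=Kq\log n$ we have
$G\cup G(n,p_0)\in\ham_n^m$ with probability at least $1/2$. Taking the union
of $\lceil\log n\rceil$ independent copies of $G(n,p_0)$ shows that a.a.s.\
$G\cup G(n,p)\in\ham_n^m$ whenever $p\ge\lceil\log n\rceil p_0=n^{-1/d+o(1)}$.
Thus the 1-statement holds with $\mu=\frac12(\frac1d-\frac1f)>0$. \qed

\section{The 0-statement}\label{lower}

From now on $m>k\ge1$ are arbitrary. For a finite set $A$ of integers, let
$e(A)$ be the number of pairs $u<v$ in $A$ with $v-u\le m$. Put
\[
\beta=m+\tfrac12-k\lambda .
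\]
This is positive, since $k\lambda<\sqrt{m(m+1)}<m+\frac12$. The next lemma is
proved in Section~\ref{greedy}. Its case $|A|\ge n/(k+1)$ implies the edge
count \cite[Lemma~3.4]{ADR2} for which REWIRE was designed.

\begin{lemma}\label{count}
Every set $A\subseteq[n]$ satisfies
\[
e(A)\ge f(\lambda)|A|-\beta\bigl(n+m-(k+1)|A|\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{zero}]
Given $\mu>0$, fix $g<f(\lambda)$ with $g\cdot(1/f(\lambda)+\mu)>1$. Let
$a=\lfloor(\frac1{k+1}-\eps)n\rfloor$. Then $n+m-(k+1)a=(k+1)\eps n+O(1)$. So,
if $\eps>0$ is small enough and $n$ is large, Lemma~\ref{count} gives
$e(A)\ge ga$ for every $a$-element set $A\subseteq[n]$.

Let $G_\eps$ be obtained from $K_n$ by deleting all edges inside a set $U$ of
$a$ vertices. Its minimum degree is $n-a\ge(\frac k{k+1}+\eps)n$. Suppose that
$G_\eps\cup G(n,p)\in\ham_n^m$, and number the vertices $1,\dots,n$ along the
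cycle. This gives an injection $\varphi\colon U\to[n]$ such that every pair
$\{u,v\}\subseteq U$ with $|\varphi(u)-\varphi(v)|\le m$ is an edge of
$G(n,p)$. There are at most $n^a$ injections, and each determines at least $ga$
such pairs. For $p\le n^{-1/f(\lambda)-\mu}$ we conclude that
\[
\Prob\bigl(G_\eps\cup G(n,p)\in\ham_n^m\bigr)\le(np^g)^a=o(1).\qedhere
\]
\end{proof}

\section{Greedy coloring and proof of Lemma~\ref{count}}\label{greedy}

We need two identities:
\begin{equation}\label{ids}
f(\lambda)+k\beta=\lambda-\tfrac12
\qquad\text{and}\qquad
m\beta-\tfrac12\left(\beta-\tfrac12\right)^2=\tfrac12\lambda^2 .
\end{equation}
The first is~\eqref{flambda}. In the second, substituting
$\beta-\frac12=m-k\lambda$ turns the left-hand side into
$\frac12(m^2+m-k^2\lambda^2)$, and $m^2+m=(k^2+1)\lambda^2$.

\begin{proof}[Proof of Lemma~\ref{count}]
The \emph{window} of $v\in A$ is the set $I_v=\{v-m,\dots,v-1\}$. All windows
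lie in $\{1-m,\dots,n\}$, which has $Y:=n+m-|A|$ elements outside $A$.

Color $A$ from left to right, giving each $v$ the least positive integer that
does not occur as a color in $I_v$. Let $n_c$ be the number of elements of
color $c$, and let $e_c$ be the sum of $|A\cap I_v|$ over these elements $v$.
Then $\sum_cn_c=|A|$ and $\sum_ce_c=e(A)$. Elements of color $c$ are more than
$m$ apart, so their windows are disjoint. Moreover, each of these windows
contains all the colors $1,\dots,c-1$. It follows that
\begin{itemize}
\item[(i)] $e_c\ge mn_c-Y$, since the windows cover $mn_c$ integers, at most
$Y$ of which are outside $A$;
\item[(ii)] $e_c\ge(c-1)n_c$, since each window contains $c-1$ different
colors;
\item[(iii)] $n_{c-1}\ge n_c$ for $c\ge2$, since each window contains its own
element of color $c-1$.
\end{itemize}

We use (i) for the first $\beta$ colors and (ii) for the rest. Precisely, write
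$\beta=b+\theta$ with $b=\lfloor\beta\rfloor$. Set $\theta_c=1$ for $c\le b$,
$\theta_{b+1}=\theta$, and $\theta_c=0$ for $c>b+1$. Adding (i) with weight
$\theta_c$ to (ii) with weight $1-\theta_c$, and summing over $c\ge1$, we get
\begin{equation}\label{avg}
e(A)+\beta Y\ge\sum_c\gamma_cn_c,
\qquad\text{where }\gamma_c=\theta_cm+(1-\theta_c)(c-1).
\end{equation}

We claim that $\Gamma_x:=\gamma_1+\dots+\gamma_x\ge(\lambda-\frac12)x$ for
every integer $x\ge1$. If $x\le b$, then $\Gamma_x=mx\ge\lambda x$. If $x>b$,
then $\Gamma_x=\binom x2+m\beta-\binom b2-\theta b$. Since
\[
\binom b2+\theta b
=\tfrac12\left(\beta-\tfrac12\right)^2-\tfrac12\left(\theta-\tfrac12\right)^2,
\]
the second identity in~\eqref{ids} gives
\[
\Gamma_x\ge\binom x2+\frac{\lambda^2}2
=\left(\lambda-\tfrac12\right)x+\frac{(x-\lambda)^2}2,
\]
which proves the claim.

By~\eqref{avg}, summation by parts, and (iii),
\[
e(A)+\beta Y\ge\sum_{x\ge1}(n_x-n_{x+1})\Gamma_x
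\ge\left(\lambda-\tfrac12\right)\sum_{x\ge1}(n_x-n_{x+1})x
=\left(\lambda-\tfrac12\right)|A|.
\]
The first identity in~\eqref{ids} turns this into
$e(A)\ge f(\lambda)|A|-\beta(Y-k|A|)$, as required.
\end{proof}

\section{Open questions}

$\mathbf 1$. The exact value of $\bar\eta_{k,m}$ for $k\ge2$ and large $m$
remains open in general. Conjecture~6.1 of~\cite{ADR2} predicts
$1/f(\ell_{k,m})$. As a route to it, Conjecture~6.2 there asserts that, for all
$m>k$, every partition of $[n]$ into $k+1$ parts has a part $A$ with
$e(A)\ge f(\ell_{k,m})|A|-O(1)$.

This second conjecture fails as stated. Take $k=2$ and $m=14$, so that
$f(\ell_{2,14})=f(6)=3$. Cut $[n]$ into intervals of lengths $6,7,6,7,\dots$
and deal them cyclically into three parts. In each part the lengths again
alternate, and consecutive intervals are separated by $13$ integers, so exactly
one pair between them is counted. Every part $A$ therefore has
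\[
e(A)=\frac{\binom62+\binom72+2}{13}\,|A|+O(1)=\frac{38}{13}\,|A|+O(1),
\]
and $38/13<3$. Can blocks of unequal sizes also improve the 1-statement for
large $m$?

\medskip

$\mathbf 2$. The exponent gain $\mu$ in Proposition~\ref{one} comes from the
constant in Theorem~\ref{box}, whereas the proof of Proposition~\ref{zero}
allows $\mu$ to be linear in $\eps$. What is the true dependence of the
exponent on $\eps$?

\end{document}
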